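\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BF{\mathbb F}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\S{\Sigma}
\def\fs{\mathfrak s}
\def\bd{\partial}
\def\HF{\mathit{HF}}
\def\CF{\mathit{CF}}
\def\HFr{\mathit{HF}_{\mathrm{red}}}
\def\rto{\rightsquigarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Tors}{\operatorname{Tors}}

\begin{document}

\title[Local moves for homology cobordism]{Local moves for homology cobordism,\\ Y-links and torsion in Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

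\begin{abstract}
We answer a question of Garoufalidis and Levine, who asked whether homology
cobordism is generated by local moves. Call a Y-link \emph{ribbon} if one leaf
can be chosen on each component so that the chosen leaves form a zero-framed
unlink. We show that surgery on ribbon Y-links generates smooth homology
cobordism of compact oriented 3-manifolds, and that there is no homology
cobordism class in which a bounded number of components suffices. In particular,
no finite set of local moves generates homology cobordism, not even for homology
spheres, and adding all claspers with loops does not help. The obstruction lies
in Heegaard Floer homology: surgery on a ribbon Y-link with $k$ components adds a
direct summand which is annihilated by $U^{4k}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A brief summary}
Whether two 3-manifolds are homology cobordant is a question about 4-manifolds.
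At the end of the paper in which they introduced the homology cobordism group of
homology cylinders, Garoufalidis and Levine asked whether this relation is
generated by a set of local moves \cite[Question 1]{GL1}. The answer has two
halves, and both hold for all compact oriented 3-manifolds.
\begin{itemize}
\item[(a)] There is a sequence of moves which generates homology cobordism. The
$k$th move is surgery on a Y-link with $k$ components, in which $k$
distinguished leaves form an unlink; see Theorem \ref{thm.gen}.
\item[(b)] No finite part of the sequence generates any homology cobordism
class. Every local move follows from a finite part of the sequence, so no finite
set of local moves does either; see Theorem \ref{thm.unb} and Corollary
\ref{cor.moves}.
\end{itemize}

Statement (b) is the main result. It applies to the class of $S^3$, where
Massey products, Johnson homomorphisms and Alexander polynomials have nothing to
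say. Its proof rests on a rigidity property of Heegaard Floer homology, Theorem
\ref{thm.floer}: the $k$th move can create or destroy summands $\BF[U]/U^n$ only
for $n\le 4k$. The longer summands are preserved exactly, so that no error
accumulates along a sequence of moves, however long. On the other hand, every
homology cobordism class contains manifolds with arbitrarily long summands.

We also show, by an algebraic argument, that homology cobordism of homology
cylinders is not generated by cobordisms with a single pair of handles; see
Theorem \ref{thm.one}.

\subsection{History}
Moves generating link concordance go back to Tristram \cite{Tr}. They were used
by Habegger and Masbaum \cite{HM} to identify the concordance invariant part of
the Kontsevich integral, and this was the motivation for the question in
\cite{GL1}. For 3-manifolds, Matveev \cite{Ma} showed that one local move,
Borromean or Y-surgery, generates the much coarser relation of having the same
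first homology and linking form. Levine \cite{Le} proved that surgery on a
connected clasper with a loop preserves the homology cobordism class. The version
for knots is in \cite{GL2}, and such moves are a basic tool in the work of
Conant, Schneiderman and Teichner on homology cylinders \cite{CST}.

Our proof of (a) is assembled from known ingredients. These are the splitting of
a homology cobordism into two halves without 3-handles, and the translation
between embedded surfaces and claspers of Habiro \cite{Ha} and Conant--Teichner
\cite{CT}.

The model for (b) comes from knot theory. Sarkar \cite{Sa} defined a ribbon
distance between concordant knots by bounding the number of saddles in each step
of a chain of ribbon concordances. Juh\'asz, Miller and Zemke \cite{JMZ} showed
that it is unbounded, using the torsion order of knot Floer homology. A homology
cobordism has no saddles to count, and for the failure of such bounds inside
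ribbon homology cobordisms see Guth \cite{Gu}. We count instead the genus of
certain surfaces. The splitting of Floer homology under ribbon homology
cobordisms, which we use, is due to Daemi, Lidman, Vela-Vick and Wong
\cite{DLVW}, following Zemke \cite{Z3}. That the genus of a knot in $S^3$ bounds
the $U$-torsion of its surgeries was shown by Gainullin \cite{Ga}. Floer homology
has also been used to bound the complexity of 5-dimensional $h$-cobordisms; see
Ladu \cite{La}.

\section{Statement of the results}

\subsection{Conventions}
Manifolds are smooth, compact, connected and oriented. The boundary of a
3-manifold is parametrized, and $\cong$ denotes an orientation-preserving
diffeomorphism which is the identity on the boundary. A \emph{homology cobordism}
from $M$ to $M'$ is a cobordism $W$, a product along $\bd M=\bd M'$, with
$H_*(W,M;\BZ)=H_*(W,M';\BZ)=0$. It is \emph{ribbon} if it is built from
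$M\times I$ by attaching 1-handles and 2-handles. For any cobordism $W$, we write
$\overline W$ for the reverse cobordism, that is, $-W$ turned upside down.

As in \cite{GL1}, $\H_{g,1}$ is the semigroup of homology cylinders over the
surface $\S_{g,1}$ of genus $g$ with one boundary component. For Y-graphs,
Y-links and clovers (that is, graph claspers) we follow \cite{GGP}. The result of
surgery on a Y-link or a framed link $G\subset M$ is denoted by $M_G$. Floer
homology has coefficients in $\BF=\BZ/2$.

\subsection{Ribbon Y-links}
A Y-link $G\subset M$ is \emph{ribbon} if each component has a distinguished
leaf, its \emph{root}, such that the roots form a zero-framed unlink in $M$. In
other words, the roots bound disjoint discs which induce their framings. The rest
of $G$ may pass through these discs any number of times.

\begin{theorem}\label{thm.gen}
Let $M$ and $M'$ be 3-manifolds with the same boundary.
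\newline
(i) There is a ribbon homology cobordism from $M$ to $M'$ if and only if
$M'\cong M_G$ for a ribbon Y-link $G\subset M$.
\newline
(ii) $M$ and $M'$ are homology cobordant if and only if $M_G\cong M'_{G'}$ for
some ribbon Y-links $G\subset M$ and $G'\subset M'$.
\end{theorem}

Let $\sim_k$ be the equivalence relation generated by surgeries on ribbon Y-links
with at most $k$ components. We put no bound on the number of surgeries, and each
may be performed or undone. By Theorem \ref{thm.gen}, homology cobordism is the
union of the increasing sequence of relations $\sim_k$.

\subsection{Torsion in Floer homology}
For a closed 3-manifold $Y$, let $\HF^+(Y)$ be its Heegaard Floer homology,
summed over all $\mathrm{Spin}^c$ structures. The reduced group $\HFr(Y)$ is the
quotient of $\HF^+(Y)$ by the image of a large power of $U$. It is a
finite-dimensional $\BF[U]$-module.

\begin{theorem}\label{thm.floer}
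If $G$ is a ribbon Y-link with $k$ components in a closed 3-manifold $Y$, then
there is an isomorphism of $\BF[U]$-modules
$$\HF^+(Y_G)\cong \HF^+(Y)\oplus R,\qquad\text{where}\quad U^{4k}R=0 .$$
Consequently the module $U^{4k}\HFr(Y)$ depends only on the $\sim_k$ class of $Y$.
\end{theorem}

The exponent depends neither on $Y$ nor on the way in which $G$ meets the discs
bounded by its roots.

Let $Z_n$ be the homology sphere obtained by $+1$ surgery on the right-handed
torus knot $T_{2,4n+1}$. Since $Z_n\#-Z_n$ bounds a homology ball, the manifold
$M\#Z_n\#-Z_n$ is homology cobordant to $M$.

\begin{theorem}\label{thm.unb}
For every 3-manifold $M$ and every $k$, the manifolds $M\# Z_n\#-Z_n$, $n\geq1$,
represent infinitely many $\sim_k$ classes. Thus every homology cobordism class
is a union of infinitely many $\sim_k$ classes.
\end{theorem}

\subsection{Local moves}
A \emph{local move} is a pair $(A,A')$ of 3-manifolds which have the same
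boundary and are homology cobordant. To apply the move to $M$, we find a copy of
one of the two in the interior of $M$, embedded in any way, and replace it by the
other.

\begin{remark}
For a move supported in a handlebody $A$, the requirement that $A$ and $A'$ be
homology cobordant is forced as soon as the move preserves the homology cobordism
classes of all homology cylinders. Indeed, for large $g$ we can write
$\S_{g,1}\times I$ as a boundary connected sum $A\natural B$ with $B$ a
handlebody. Given a homology cobordism from $A\natural B$ to $A'\natural B$,
attach to its side the products with $I$ of 2-handles which cancel the 1-handles
of $B$. The result is a homology cobordism from $A$ to $A'$.
\end{remark}

A \emph{looped clover} is a connected clover which contains a cycle of internal
edges. These are the claspers in Levine's theorem. They form an infinite family
of moves, but all of them are instances of the first move on our list.

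\begin{proposition}\label{prop.loop}
If $C\subset M$ is a looped clover of any degree, then $M_C\cong M_G$ for a
ribbon Y-link $G$ with one component.
\end{proposition}

\begin{corollary}\label{cor.moves}
Consider the equivalence relation generated by a finite set of local moves,
together with surgery on all looped clovers.
\newline
(i) It divides every homology cobordism class of 3-manifolds into infinitely many
classes. In particular, infinitely many of its classes consist of homology
spheres that bound homology balls.
\newline
(ii) For every $g\geq0$, the quotient of $\H_{g,1}$ by this relation is not a
group.
\end{corollary}

\subsection{One pair of handles at a time}
There is another natural infinite family of moves. Call a ribbon homology
cobordism \emph{elementary} if it has one 1-handle and one 2-handle, as a Mazur
manifold does. No bound is imposed on the attaching curve, so Theorem
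\ref{thm.floer} gives no uniform control of these moves.

\begin{theorem}\label{thm.one}
For $g\geq1$ there is a homology cylinder over $\S_{g,1}$ which is homology
cobordant to $\S_{g,1}\times I$, but is not connected to it by any sequence of
elementary cobordisms and their reverses.
\end{theorem}

\subsection{Plan of the proof}
In Section \ref{sec.Y} we describe Y-surgery by means of a surface of genus one,
and prove Theorem \ref{thm.gen} and Proposition \ref{prop.loop}.

In Section \ref{sec.HF} we prove Theorems \ref{thm.floer} and \ref{thm.unb} and
Corollary \ref{cor.moves}. The idea is that $Y$ and $Y_G$ have a common
$0$-surgery, along boundary links of small genus. The exact triangle and an
adjunction relation show that a $0$-surgery of small genus loses only short
torsion. A formula for the double of its trace then allows us to compare the two
$0$-surgeries.

Section \ref{sec.one}, which is independent of the others, contains the proof of
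Theorem \ref{thm.one}. Section \ref{sec.que} records what we have not been able
to decide.

\section{Y-links and homology cobordism}\label{sec.Y}

\subsection{Y-surgery and surfaces}
Surgery on a Y-graph replaces its neighborhood, a handlebody of genus three, by
another handlebody. It is defined as surgery on a link of six components: the
three leaves, and Borromean rings, each of which clasps one leaf. Fix a root $D$.
The two rings which do not clasp $D$ form an unlink, and the third bounds a
once-punctured torus in their complement, apart from its clasp. Cancelling these
two rings against the leaves which they clasp gives the following standard
description; compare \cite[Section 2]{GGP} and \cite{CT}.

\begin{lemma}\label{lem.Y}
Surgery on a Y-graph with root $D$ is surgery on a two-component link $D\cup J$
in a neighborhood of the graph. Here $D$ has its framing as a leaf. The knot $J$
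and a meridian $m$ of $D$ cobound an oriented surface $F$ of genus one, which is
disjoint from $D$ and induces the framing of $J$.

The surface $F$ consists of a thin annulus in a meridian disc of $D$, joined by a
band to a once-punctured torus whose two bands follow the other two leaves. Every
framed knot $D$ with a surface of this form arises from a Y-graph.
\end{lemma}

Attach $p$ 1-handles to $M\times I$. The upper boundary is
$P=M\#p(S^1\times S^2)$, and we denote the belt spheres by $S_1,\dots,S_p$. A
link $x=(x_1,\dots,x_p)$ in $P$ is \emph{standard} if $x_i$ meets $S_i$
transversely in one point and misses the other spheres. The 2-handles attached
along a standard link, with any framing, cancel the 1-handles. In particular
$P_x\cong M$.

Now let $G\subset M$ be a ribbon Y-link with $k$ components, and let
$D_i,J_i,m_i,F_i$ be given by Lemma \ref{lem.Y} for the $i$th component. The
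roots form a zero-framed unlink, so surgery on them gives the manifold $P$ above,
with $p=k$. The link $m=(m_1,\dots,m_k)$ is standard in $P$, and the $F_i$ are
disjoint surfaces in $P$. Attaching 2-handles along $J=(J_1,\dots,J_k)$ produces
a cobordism
\begin{equation}\label{eq.W}
W_G=(M\times I)\cup(k\text{ 1-handles})\cup(\text{2-handles along }J)
\end{equation}
from $M$ to $P_J=M_G$. Since $J_i$ is homologous to $m_i$, we have
$J_i\cdot S_j=\delta_{ij}$ for suitable orientations. Hence $H_*(W_G,M)=0$, and
by duality $W_G$ is a ribbon homology cobordism. This proves the ``if'' parts of
Theorem \ref{thm.gen}.

\subsection{From handles to Y-links}
Let $L$ be a framed link in a 3-manifold $Q$. A Y-link in $Q\smallsetminus L$ is
\emph{rooted on $L$} if its components have roots which bound disjoint discs,
each inducing the framing of its root and meeting $L$ transversely in one point.
Again the discs may meet the rest of the Y-link. We write $L\rto L'$ if
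$(Q_G,L)\cong(Q,L')$, preserving framings, for some $G$ rooted on $L$.

\begin{lemma}\label{lem.trans}
The relation $\rto$ is transitive.
\end{lemma}

\begin{proof}
Let $G\subset Q$ and $G'\subset Q_G$ be rooted on $L$, and let $V\subset Q_G$ be
the union of the handlebodies glued in by the first surgery. By an isotopy which
preserves $L$, we can make the roots of $G'$ into small meridians of $L$, away
from $V$ and from the points where the discs for $G$ cross $L$. Both $V$ and $G'$
have one-dimensional spines, so an isotopy supported near $V$ moves the rest of
$G'$ off $V$. Then $G\cup G'$ is a Y-link in $Q$ which is rooted on $L$, and
surgery on it gives $(Q_G)_{G'}$.
\end{proof}

The next lemma is the case of gropes of class two in \cite{CT}.

\begin{lemma}\label{lem.surf}
Suppose that two disjoint knots $K,K'\subset Q$ cobound a connected oriented
surface. For every framing of $K'$ there is a framing of $K$ such that
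$K\rto K'$.
\end{lemma}

\begin{proof}
An annulus gives an isotopy. Otherwise cut the surface into pieces of genus one.
By Lemma \ref{lem.trans} we may assume that there is just one piece. Then $K'$ is
isotopic to a band sum of $K$ with the boundary of a once-punctured torus $T$.
Let $D$ be a zero-framed meridian of $K$ near the foot of the band, and attach
the band to a meridian of $D$ instead of to $K$. By Lemma \ref{lem.Y} this
defines a Y-graph rooted on $K$, with surgery link $D\cup J$. Slide $K$ over $J$
so that it no longer passes through $D$. Now $D$ is a zero-framed meridian of
$J$, and the pair can be cancelled. This leaves the band sum of $K$ and $\bd T$.
The resulting diffeomorphism matches the framings of $K$ bijectively with those
of $K'$.
\end{proof}

\begin{proof}(of Theorem \ref{thm.gen})
Let $W$ be a ribbon homology cobordism from $M$ to $M'$, with $p$ 1-handles. It
has $p$ 2-handles, and after handle slides their attaching link $J\subset P$
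satisfies $J_i\cdot S_j=\delta_{ij}$. We replace the components of $J$ one at a
time by those of a standard link.

Suppose that $x_1,\dots,x_{i-1}$ have been chosen, and let $Q$ be the exterior in
$P$ of $x_1,\dots,x_{i-1}$ and $J_{i+1},\dots,J_p$. The planar surfaces
$S_j\cap Q$ are connected, and so is the complement of their union in $Q$. Remove
the points of $J_i\cap S_j$ in pairs of opposite sign, by oriented band moves
along arcs in $S_j\cap Q$. Then band the resulting components together in the
complement of the spheres. We obtain a knot $x_i$, which we may take disjoint
from $J_i$, that is homologous to $J_i$ in $Q$, meets $S_i$ once and misses the
other spheres.

The link $J_i\cup -x_i$ has a Seifert surface in $Q$. Neither knot is
null-homologous, so this surface is connected once its closed components are
discarded. By Lemma \ref{lem.surf}, for a suitable framing of $x_i$,
$$(x_1,\dots,x_{i-1},x_i,J_{i+1},\dots,J_p)\rto
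(x_1,\dots,x_{i-1},J_i,J_{i+1},\dots,J_p).$$
After $p$ steps, Lemma \ref{lem.trans} gives a standard link $x$ with $x\rto J$,
by means of a Y-link $G$ rooted on $x$. Therefore
$$M'=P_J\cong (P_x)_G,\qquad P_x\cong M.$$
The roots of $G$ are meridians of $x$. Each meridian of $x_i$ bounds, in the
exterior of $x$, a punctured parallel copy of $S_i$, and this disc induces the
same framing as the meridian disc. Using different copies for different
meridians, we see that the roots form a zero-framed unlink in $P_x$. Thus $G$ is
ribbon, which proves (i).

For (ii), give a homology cobordism $W$ from $M$ to $M'$ a handle decomposition
with handles of index 1, 2 and 3. Since $H_1(W,M)=0$, we can slide the 2-handles
until the first $p$ of them cancel the $p$ 1-handles algebraically. These $2p$
handles form a ribbon homology cobordism $W_1$ from $M$ to some 3-manifold $N$.
The remaining handles have index 2 and 3. They form a cobordism $W_2$ from $N$ to
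$M'$ with $H_*(W_2,N)=H_*(W,W_1)=0$. So $\overline W_2$ is a ribbon homology
cobordism from $M'$ to $N$, and we apply (i) to $W_1$ and $\overline W_2$.
\end{proof}

\begin{proof}(of Proposition \ref{prop.loop})
We use two facts from \cite[Section 2]{GGP}. An internal edge of a clover may be
cut and replaced by a Hopf pair of small zero-framed leaves. Surgery on a
connected clover is trivial if one of its leaves bounds a disc which induces its
framing and is otherwise disjoint from the clover; the diffeomorphism is
supported near the clover and the disc.

Let $v$ be a vertex on a cycle of $C$, and cut all the internal edges at $v$.
This separates $C$ into a Y-graph $G$ containing $v$ and a clover $C'$, which may
be empty or disconnected. Let $D$ be a leaf of $G$ created by cutting an edge of
the cycle. It is a zero-framed unknot.

Every component of $C'$ has a new leaf which clasps a leaf of $G$ other than $D$.
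For the component which contains the rest of the cycle, if there is one, this
leaf comes from the second edge of the cycle at $v$. For any other component it
comes from the third edge at $v$. The small discs bounded by these leaves miss
$D$, so there is a diffeomorphism $M_{C'}\cong M$ which is the identity near $D$.
It carries $G$ to a Y-graph in $M$ with the zero-framed unknot $D$ as a leaf, and
$M_C\cong(M_{C'})_G$.
\end{proof}

\section{Floer homology and ribbon Y-links}\label{sec.HF}

\subsection{The facts that we use}
In this section the ends of all cobordisms are closed. A cobordism $W$ from $Y_1$
to $Y_2$ with a $\mathrm{Spin}^c$ structure $\fs$ induces a $U$-equivariant map
$$F_{W,\fs}:\Lambda^*(H_1(W)/\Tors)\otimes\HF^+(Y_1)\to\HF^+(Y_2),$$
extending the actions of $H_1/\Tors$ at the two ends \cite{OS2}; for naturality
see \cite{Z2}. We put $F_W=\sum_\fs F_{W,\fs}(1\otimes\cdot\,)$. The sum is
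finite on each element, and $F_{W_1\cup W_2}=F_{W_2}F_{W_1}$.

\smallskip
\noindent\textbf{(F1)} \emph{Exact triangles} \cite{OS1,OS2}. Let $K\subset N$ be
a null-homologous knot, $N_r$ the result of $r$-surgery, and $X_r$ its trace, a
cobordism from $N$ to $N_r$. The sequences
$$\HF^+(N_1)\xrightarrow{F_{\overline X_1}}\HF^+(N)\xrightarrow{F_{X_0}}\HF^+(N_0),
\qquad
\HF^+(N_0)\xrightarrow{F_{\overline X_0}}\HF^+(N)\xrightarrow{F_{X_{-1}}}\HF^+(N_{-1})$$
are exact in the middle.

\smallskip
\noindent\textbf{(F2)} \emph{The adjunction relation} \cite[Theorem 1.5]{Z1},
which extends \cite[Theorem 3.1]{OS3}. For a surface $T$ with one boundary
component and a geometric symplectic basis $a_i,b_i$, put
$\xi(T)=\prod_i(U+a_i\wedge b_i)$. Let $\S\subset W$ be a closed connected
oriented surface, divided by a simple closed curve into $\S'$ and $\S''$. If
$$\langle c_1(\fs),[\S]\rangle-[\S]\cdot[\S]=2g(\S')-2g(\S''),$$
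then
$F_{W,\fs}(\xi(\S')\otimes\cdot\,)=F_{W,\fs-\PD[\S]}(\xi(\S'')\otimes\cdot\,)$.
(This is stated in \cite{Z1} as a $U$-equivariant chain homotopy on $\CF^-$, and
so it holds on $\HF^+$.)

\smallskip
\noindent\textbf{(F3)} \emph{Ribbon cobordisms} \cite[Section 4]{DLVW}. If $W$ is
a ribbon homology cobordism from $Y_1$ to $Y_2$, then $F_W$ includes $\HF^+(Y_1)$
in $\HF^+(Y_2)$ as a direct summand.

\smallskip
\noindent\textbf{(F4)} \emph{The double of a trace.} Let $X$ be the trace of a
surgery on a $k$-component framed link, from $Y$ to $Z$, and let
$\mu_1,\dots,\mu_k\subset Z$ be the cores of the surgery tori. Then
$F_XF_{\overline X}$ is the action of $\mu_1\wedge\dots\wedge\mu_k$ on
$\HF^+(Z)$.

\smallskip
Fact (F4) is a case of the surgery formula in \cite[Section 7]{DLVW}, and we
recall why it holds. The cobordism $\overline X\cup X$ is obtained from
$Z\times I$ by attaching 2-handles along the $\mu_i$ and along zero-framed
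meridians of the $\mu_i$. Attach the latter first. This leads to
$Z\#k(S^1\times S^2)$ and induces the map $(c_1\wedge\dots\wedge c_k)\cdot F_B$,
where $B$ is the 1-handle cobordism and $c_i$ is the circle in the $i$th summand.
If $V$ is the cobordism formed by the remaining 2-handles, then $B\cup V$ is the
product, and $c_i$ is homologous to $\pm\mu_i$ in $V$. The formula follows.

\subsection{Zero-surgery on boundary links}
Call an oriented surface of genus two, in a manifold $N$, \emph{balanced} if it
has a geometric symplectic basis $a,b,a',b'$ such that, for some orientations of
the curves, $[a]=[a']$ and $[b]=[b']$ in $H_1(N)$. For such a surface
\begin{equation}\label{eq.xi}
\xi=(U+a\wedge b)(U+a'\wedge b')=(U+a\wedge b)^2=U^2
\end{equation}
in $\BF[U]\otimes\Lambda^*(H_1(N)/\Tors)$.

\begin{lemma}\label{lem.kill}
If a cobordism $E$ contains a closed balanced surface $\S$ with
$[\S]\cdot[\S]=-1$, then $U^2F_E=0$.
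\end{lemma}

\begin{proof}
The number $\langle c_1(\fs),[\S]\rangle$ is odd, and it increases by 2 when we
subtract $\PD[\S]$ from $\fs$. So the $\mathrm{Spin}^c$ structures on $E$ fall
into orbits $\{\fs_j\}_{j\in\BZ}$ with $\fs_{j+1}=\fs_j-\PD[\S]$ and
$\langle c_1(\fs_j),[\S]\rangle-[\S]\cdot[\S]=2j$. Fix an orbit, and put
$f_j=U^2F_{E,\fs_j}$.

Add $2+|j|$ trivial handles to $\S$ inside a small ball. Each contributes a
factor $U$ to $\xi$. If $j\geq0$, divide the new surface so that $\S'$ consists
of the original handles and $j$ trivial ones, and $\S''$ of two trivial ones. If
$j\le0$, let $\S'$ consist of the original handles and $\S''$ of all the trivial
ones. Then (F2) and \eqref{eq.xi} give
$$f_{j+1}=U^jf_j\quad(j\geq0),\qquad\qquad f_j=U^{-j}f_{j+1}\quad(j\le 0).$$
In particular $f_1=f_0$, and for $j\geq0$ we obtain
$f_{j+1}=U^{j(j+1)/2}f_1=U^{j(j+1)/2}f_0=f_{-j}$. The terms of $\sum_jf_j$
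therefore cancel in pairs over $\BF$.
\end{proof}

\begin{lemma}\label{lem.zero}
Let $K_1,\dots,K_k$ be knots in a closed 3-manifold $Y$ which bound disjoint
balanced surfaces $T_1,\dots,T_k$, and let $X$ be the trace of $0$-surgery on
them. Then $U^{2k}$ annihilates the kernel of $F_X$ and the cokernel of
$F_{\overline X}$.
\end{lemma}

\begin{proof}
Let $N$ be the result of $0$-surgery on $K_1,\dots,K_{i-1}$. We first check that
$T_i$ is still balanced in $N$. There is a natural map $H_1(N)\to H_1(Y)$, whose
kernel is generated by the meridians of $K_1,\dots,K_{i-1}$. These meridians are
dual, under the intersection pairing, to the closed surfaces obtained by capping
off $T_1,\dots,T_{i-1}$. The classes $a-a'$ and $b-b'$ on $T_i$ lie in the
kernel, and they are disjoint from the closed surfaces. Hence they vanish in
$H_1(N)$.

Apply (F1) to $K_i\subset N$. Each of $\overline X_1$ and $X_{-1}$ contains a
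closed balanced surface of square $-1$, namely the union of $T_i$ and the core of
the 2-handle. By Lemma \ref{lem.kill}, $U^2$ annihilates the images of
$F_{\overline X_1}$ and $F_{X_{-1}}$. By exactness, it annihilates the kernel of
$F_{X_0}$ and the cokernel of $F_{\overline X_0}$. Finally, $F_X$ is a composite
of $k$ maps of the form $F_{X_0}$, and $F_{\overline X}$ is a composite of $k$
maps of the form $F_{\overline X_0}$.
\end{proof}

\subsection{A common zero-surgery}

\begin{proposition}\label{prop.common}
Let $G$ be a ribbon Y-link with $k$ components in a closed 3-manifold $Y$, and
let $W=W_G$ be the cobordism \eqref{eq.W}. There is a cobordism $X$ from $Y_G$ to
a 3-manifold $Z$ such that each of $X$ and $W\cup X$ is the trace of $0$-surgery
on $k$ knots which bound disjoint balanced surfaces.
\end{proposition}

\begin{proof}
We keep the notation $P,S_i,m_i,J_i,F_i$ of \eqref{eq.W}. Note that
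\begin{equation}\label{eq.H1}
H_1(W)=H_1(P)/\langle J_1,\dots,J_k\rangle=H_1(P)/\langle m_1,\dots,m_k\rangle
\cong H_1(Y).
\end{equation}
So every class in $H_1(W)$ is represented by a curve in the connected set
$P^\circ=P\smallsetminus\bigcup_jS_j$.

We begin by enlarging the surfaces $F_i$. Let $a_i,b_i$ be a symplectic pair of
curves on $F_i$. Choose a wedge of two circles $a_i',b_i'$ in $P^\circ$ which
represent the same classes in $H_1(W)$ as $a_i,b_i$, and join the wedge to $m_i$
by an arc in $P^\circ$. Choose also a spine of each $F_j$ which contains $m_j$.
By general position, the $k$ new graphs are disjoint from each other and meet the
spines only at the ends of the arcs. Shrinking each $F_j$ towards its spine,
which changes $J$ only by an isotopy, we make the same true of the surfaces.

Thicken the $i$th graph to a once-punctured torus, with $a'_i,b'_i$ as a
symplectic pair, and a band attached to $F_i$ along $m_i$. We obtain disjoint
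oriented surfaces $F_i'$ of genus two, with boundary $J_i\cup m_i'$. They induce
the given framing of $J$. The link $m'$ is standard, because it was obtained from
$m$ by a change inside $P^\circ$. We give $m'$ the framing induced by the $F_i'$.

Let $X$ be the trace of surgery on $m'\subset P_J=Y_G$, and let
$Z=P_{J\cup m'}$. In $P_J$, the boundary component $J_i$ of $F_i'$ is capped off
by a disc in the surgery torus. So the knots $m_i'$ bound disjoint surfaces of
genus two, and these induce their framings. The surfaces are balanced, since
$H_1(P_J)\cong H_1(W)$.

In $W\cup X$ we may attach the 2-handles along $m'$ first. They cancel the
1-handles, so $W\cup X$ is the trace of surgery on $J\subset P_{m'}\cong Y$. In
$P_{m'}$ it is the other boundary component of $F'_i$ which is capped off. So the
knots $J_i$ bound disjoint surfaces of genus two which induce their framings.
These are balanced as well, because
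$H_1(P_{m'})=H_1(P)/\langle m_1',\dots,m_k'\rangle$ is the group \eqref{eq.H1}.
\end{proof}

\begin{proof}(of Theorem \ref{thm.floer})
Take $W$, $X$ and $Z$ from Proposition \ref{prop.common}, and put $X'=W\cup X$.
The cores of the surgery tori of $X$ form a basis of the kernel of
$H_1(Z)\to H_1(X)$, which is free of rank $k$. Likewise, the cores for $X'$ form
a basis of the kernel of $H_1(Z)\to H_1(X')$. Since $W$ is a homology cobordism,
$H_1(X)\to H_1(X')$ is an isomorphism, and the two kernels are equal. The two
bases therefore have the same exterior product, up to sign, and (F4) gives
$F_XF_{\overline X}=F_{X'}F_{\overline{X'}}$. By the composition law, this says
that
\begin{equation}\label{eq.key}
F_X\,\bigl(1-F_WF_{\overline W}\bigr)\,F_{\overline X}=0 .
\end{equation}

Let $y\in\HF^+(Y_G)$. By Lemma \ref{lem.zero}, $U^{2k}y$ is in the image of
$F_{\overline X}$. By \eqref{eq.key}, the element
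$(1-F_WF_{\overline W})U^{2k}y$ is then in the kernel of $F_X$. Using Lemma
\ref{lem.zero} once more, we get
$$U^{4k}y=F_W\bigl(F_{\overline W}\,U^{4k}y\bigr).$$
So $U^{4k}$ annihilates the cokernel $R$ of $F_W$. By (F3),
$\HF^+(Y_G)\cong\HF^+(Y)\oplus R$. It follows that
$\HFr(Y_G)\cong\HFr(Y)\oplus R$, and hence that
$U^{4k}\HFr(Y_G)\cong U^{4k}\HFr(Y)$.
\end{proof}

\begin{remark}
If $Y$ is a rational homology sphere, there is no need to enlarge the $F_i$. The
curves $a_i$ and $b_i$ are torsion in all the manifolds which occur, so $\xi=U$,
and the same proof gives $U^{2k}R=0$.
\end{remark}

\subsection{Long torsion}
For a closed 3-manifold $Y$, let $\ord(Y)$ be the least $n\geq0$ with
$U^n\HFr(Y)=0$. By Theorem \ref{thm.floer},
\begin{equation}\label{eq.ord}
Y\sim_kY'\quad\Longrightarrow\quad\max\{\ord(Y),4k\}=\max\{\ord(Y'),4k\}.
\end{equation}

\begin{lemma}\label{lem.long}
For every closed 3-manifold $Y$ we have $\ord(Y\#Z_n)\geq n$.
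\end{lemma}

\begin{proof}
The Floer homology of $+1$ surgery on a torus knot is known, from the surgery
formula of \cite{OS4} or from \cite{BN}. In our case
$$\HFr(Z_n)\cong\bigoplus_{s=1}^{2n-1}
\bigl(\BF[U]/U^{\lceil s/2\rceil}\bigr)^{\oplus2},$$
which contains the summand $\BF[U]/U^n$.

For a torsion $\mathrm{Spin}^c$ structure $\fs$ on $Y$, the group $\HFr(Y,\fs)$
is the torsion submodule of $\HF^-(Y,\fs)$, and $\HF^\infty(Y,\fs)\neq0$; see
\cite[Section 10]{OS1} and \cite{Li}. So $\HF^-(Y,\fs)$ has a free summand. The
complex $\CF^-$ of a connected sum is the tensor product over $\BF[U]$ of the
complexes of the summands \cite[Section 6]{OS1}. Hence $\HF^-(Z_n)$ is a direct
summand of $\HF^-(Y\#Z_n,\fs)$.
\end{proof}

\begin{proof}(of Theorem \ref{thm.unb})
Embed $M$ in a closed 3-manifold $Y$, for instance in its double if
$\bd M\neq\emptyset$. Put $M_n=M\#Z_n\#-Z_n$ and $Y_n=Y\#Z_n\#-Z_n$. A ribbon
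Y-link stays ribbon when the complement of $M$ is glued on, so $M_n\sim_kM_{n'}$
implies $Y_n\sim_kY_{n'}$. The numbers $\ord(Y_n)$ are finite, and by Lemma
\ref{lem.long} they tend to infinity. By \eqref{eq.ord}, each $\sim_k$ class
contains $M_n$ for only finitely many $n$.
\end{proof}

\begin{proof}(of Corollary \ref{cor.moves})
For each move $(A,A')$ in the finite set, Theorem \ref{thm.gen} provides ribbon
Y-links $G\subset A$ and $G'\subset A'$ with $A_G\cong A'_{G'}$. Let $k\geq1$
bound the number of components of all of them. These Y-links stay ribbon in any
manifold containing $A$ or $A'$. Together with Proposition \ref{prop.loop}, this
shows that the relation in the corollary implies $\sim_k$. So (i) follows from
Theorem \ref{thm.unb}.

For (ii), let $n>4k$, and suppose that $(\S_{g,1}\times I)\#Z_n$ has an inverse
$M$ in the quotient. Then $M\#Z_n\sim_k\S_{g,1}\times I$. Gluing on the
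complement of a copy of $\S_{g,1}\times I$ in $S^3$, we get $Y\#Z_n\sim_kS^3$ for
some closed $Y$. As $\ord(S^3)=0$, this contradicts \eqref{eq.ord} and Lemma
\ref{lem.long}.
\end{proof}

\section{Elementary cobordisms}\label{sec.one}

The obstruction in this section is homology with coefficients in a division ring.
Over such a ring a $1\times1$ matrix of augmentation one is invertible, while a
$2\times2$ matrix whose augmentation is the identity need not be. A similar use
of a torsion-free group with finite abelianization appears in Phillips and
Roseblade \cite{PR}.

Let
$$\Gamma=\langle a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\rangle$$
be the Hantzsche--Wendt group. Its abelianization is $(\BZ/4)^2$. The elements
$a^2,b^2,(ab)^2$ are a basis of a normal subgroup $\BZ^3$ with quotient
$(\BZ/2)^2$, and $a,b,ab$ act on this subgroup diagonally, each fixing its own
square and inverting the other two.

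The pro-2 completion $\Pi$ of $\Gamma$ contains $\BZ_2^3$ with index four. It is
torsion-free, because the square of an element outside $\BZ_2^3$ has an odd
coordinate. Since $\Pi$ is torsion-free and virtually abelian, the abstract group
ring $\BF_3[\Pi]$ is an Ore domain \cite{KLM}. Let $\D$ be its division ring of
fractions.

\begin{proof}(of Theorem \ref{thm.one})
Write $\S=\S_{g,1}$. Fix a homomorphism $\psi:\pi_1\S\to\Pi$ with image $\Gamma$.
One exists because $\pi_1\S$ is free of rank at least two. Let $M$ be a homology
cylinder, or a homology cobordism between homology cylinders, and regard $\S$ as
its top surface. By Stallings' theorem \cite{St}, $\pi_1\S\to\pi_1M$ induces an
isomorphism of pro-2 completions. So $\psi$ extends uniquely to $\pi_1M$, and we
can define
$$r(M)=\dim_\D H_1(M,\S;\D).$$

Let $W$ be an elementary cobordism from $M$ to $M'$. Relative to either end, $W$
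has exactly two handles, of consecutive indices. The boundary map between them is
given by an element of $\BF_3[\Pi]$ of augmentation $\pm1$, which is invertible
in $\D$. Hence $H_*(W,M;\D)=H_*(W,M';\D)=0$, and $r(M)=r(W)=r(M')$. It follows
that $r$ vanishes on every homology cylinder which is connected to $\S\times I$
by elementary cobordisms and their reverses.

It remains to find $M$, homology cobordant to $\S\times I$, with $r(M)\neq0$. Let
$\mathfrak a$ be the augmentation ideal of $\BF_3[\Gamma]$. It is generated as a
left ideal by $a-1$ and $b-1$, and
$\mathfrak a/\mathfrak a^2=H_1(\Gamma;\BF_3)=0$. Therefore
$\mathfrak a=\mathfrak a(a-1)+\mathfrak a(b-1)$. So the nonzero column vector
$v=(a-1,b-1)^t$ satisfies $v=Bv$ for some $2\times2$ matrix $B$ with entries in
$\mathfrak a$. In particular $1-B$ is singular over $\D$.

Lift $B$ to a matrix $\widetilde B$ over the augmentation ideal of
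$\BZ[\pi_1\S]$. Choose words $w_1,w_2$ in $\pi_1\S*\langle u_1,u_2\rangle$, each
a product of conjugates of the $u_j^{\pm1}$ by elements of $\pi_1\S$, whose
matrix of Fox derivatives $\bd w_i/\bd u_j$ at $u_1=u_2=1$ is $1-\widetilde B$.
Attach two 1-handles $u_1,u_2$ to $(\S\times I)\times I$, and then two 2-handles
along curves representing $w_1,w_2$. The augmentation of $1-\widetilde B$ is the
identity matrix. So the result is a homology cobordism $W$ from $\S\times I$ to a
homology cylinder $M$.

The extension of $\psi$ to $\pi_1W$ sends $u_1$ and $u_2$ to $1$. Thus
$H_1(W,\S;\D)$ is the cokernel of $1-B$, which is not zero. Finally, $W$ is built
from $M\times I$ with handles of index 2 and 3, so $H_1(M,\S;\D)$ maps onto
$H_1(W,\S;\D)$. Hence $r(M)\neq0$.
\end{proof}

\section{Questions}\label{sec.que}

Theorem \ref{thm.unb} concerns cobordisms in which both the number of handles and
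the genus of the surfaces $F_i$ are bounded. Theorem \ref{thm.one} drops the
bound on the genus, but only for one pair of handles and for homology cylinders
of positive genus. We have not proved the common generalization.

\begin{question}
Is there a $k$ such that homology cobordism is generated by ribbon homology
cobordisms with at most $k$ 1-handles? For homology spheres, do elementary
cobordisms suffice?
\end{question}

Our results show that the sequence of relations $\sim_k$ never becomes constant,
but they do not say at which steps it grows.

\begin{question}
Is $\sim_{k+1}$ strictly coarser than $\sim_k$ for every $k$? What is the best
exponent in Theorem \ref{thm.floer}?
\end{question}

Finally, the proof of Theorem \ref{thm.floer} depends on the smooth structure.
Topologically, all homology spheres are homology cobordant.

\begin{question}
Are all homology spheres related by a finite set of moves $(A,A')$, in each of
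which $A$ and $A'$ are topologically homology cobordant?
\end{question}

\end{document}
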